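\documentclass[aps,prx,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\ev}[1]{\langle#1\rangle}
\newcommand{\zm}{\zeta_{\rm m}}
\newcommand{\zo}{\zeta_{\rm o}}
\newcommand{\km}{\kappa_{\rm m}}
\newcommand{\ko}{\kappa_{\rm o}}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\mi}{m_{\rm in}}
\newcommand{\mo}{m_{\rm out}}
\newcommand{\ao}{a_{\rm out}}

\begin{document}

\title{Entangling remote microwave quantum computers at the ultimate rate\\ with a reflection-assisted entanglement swap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical links between superconducting quantum computers rely on transducers that are weakly coupled, lossy and noisy. With thermal noise, the best entanglement rate of such a link has been known only through bounds. Here we determine it exactly for two cavity electro-optic transducers that emit light toward a center node, at any optical loss and temperature. The optimal protocol injects half of a microwave two-mode squeezed vacuum and keeps the reflected field. A strong converse shows that no adaptive protocol does better. The rate has a closed form and is positive for every nonzero coupling. For a representative device at cooperativities $0.1$ and $0.01$, it is about $6$ and $90$ times an upper bound on the existing continuous-variable swap. Reaching it takes collective operations at the node, so we also treat linear-optics nodes. In the limit of strong squeezing, homodyne detection triples the earlier rate at cooperativity $0.1$, and photon counting heralds Bell pairs with fidelity arbitrarily close to one at any loss and temperature.
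\end{abstract}

\maketitle

A superconducting quantum computer can grow only so far inside one refrigerator. Larger machines will consist of modules that share entanglement, and modules that are far apart must exchange optical photons. The microwave-optical transducers at the two ends of the fiber then limit how fast entanglement can be supplied.

Many protocols address this bottleneck. Some herald entanglement with single photons~\cite{zhong2020,krastanov2021,dirnegger2025,wu2025}. Zhang, Wu, Fan and Zhuang~\cite{zhang2022} proposed a continuous-variable (CV) entanglement swap followed by variational distillation, and found a large advantage over time-bin heralding (see also Refs.~\cite{zhong2022,kyle2022}). They bounded its rate from both sides; it vanishes once half of the light is lost. Squeezing improves transduction further~\cite{wu2023}, especially when the reflected field is used~\cite{zhangzou2018,lau2019}, and the entanglement-assisted converter of Shi and Zhuang~\cite{shi2024} is the scheme closest to ours. These converters are assessed by reducing the device to a one-mode channel. With thermal noise, the two-way capacity of such a channel is unknown~\cite{plob2017,mele2025,pirandola2026two}, and for thermal loss it was recently shown to exceed the reverse coherent information (RCI)~\cite{barber2026}. Wang, Li and Jiang~\cite{wang2022} left open the capacity of transducers whose reflected signal is accessible. Three questions therefore remain: (i) what is the highest rate that a given pair of noisy transducers can support, (ii) which protocol reaches it, and (iii) how much of the gain survives with only linear optics at the center node.

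In this paper, we answer the first two questions for the interconnect of Ref.~\cite{zhang2022}, with arbitrary microwave inputs allowed. We show that keeping the reflected microwave field makes the noisy problem exactly solvable, and we obtain the capacity in closed form. For the third question, we give explicit protocols for a homodyne node and for a photon-counting node. The latter entangles transmon qubits directly and needs no trained circuit.

{\em System setup.---}
Alice and Bob each own a cavity electro-optic transducer~\cite{tsang2011} with cooperativity $C$, extraction efficiencies $\zm$ and $\zo$, and a microwave bath of occupation $\nin$. Fiber loss on the way to the center node is included in $\zo$. As in Ref.~\cite{zhang2022}, the pump is blue detuned, the optical signal port receives vacuum, and one round is one spectral mode of each transducer. On resonance, a round acts as (see Appendix~\ref{app:io})
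\begin{subequations}
\label{eq:io}
\begin{align}
\mo&=\sqrt{\zm}\,z-\mi,\qquad \ao=a_0+\sqrt{s}\,z^\dagger,\\
z&=\chi\big(\sqrt{\zm}\,\mi+\sqrt{p}\,\ell+\sqrt{q}\,h^\dagger+\sqrt{s}\,a_0^\dagger\big).
\end{align}
\end{subequations}
Here $z$ is the scaled field inside the microwave resonator, $\chi=2/(1-C)$, and $a_0,\ell,h$ are independent vacuum modes. The three weights
\begin{equation}
\begin{gathered}
s=\zo C,\qquad p=(1-\zm)(\nin+1),\\
q=(1-\zm)\nin+(1-\zo)C
\end{gathered}
\label{eq:pqs}
\end{equation}
describe the emission collected by the node, the unobserved damping and the unobserved gain. Vacuum in $\mi$ gives the microwave-optical state of Ref.~\cite{zhang2022}.

We allow the most general use of this hardware. Alice, Bob and the node start unentangled. In each of $M$ rounds, Alice and Bob choose their inputs $\mi$, possibly entangled with local memories. They keep their reflected modes $\mo$, and the node receives both modes $\ao$. Before, between and after the rounds, the three parties may apply any local operations and classical communication (LOCC). At the end, Alice and Bob should hold a maximally entangled state of Schmidt rank $2^{MR}$ with fidelity $F$. The capacity is the supremum of the rates $R$ for which $F\to1$ is possible as $M\to\infty$.

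We assume $0<C<1$, $\zm,\zo>0$ and $p+q>0$; the last condition only excludes the lossless device. We also take the two transducers to be identical. If they differ, the capacity is the smaller of the two values given below.

{\em Ultimate rate.---}
Our main result is that the capacity, in ebits per round, equals
\begin{align}
Q&=\int_0^1\!dt\,\log_2\left[1+\frac{(1-t)s}{tp+(1-t)q}\right]\nonumber\\
&=\Phi(p,q+s)-\Phi(p,q),
\label{eq:Q}
\end{align}
where $\Phi(x,y)=(x\log_2x-y\log_2y)/(x-y)$, extended by continuity. Moreover, every protocol obeys
\begin{equation}
\sqrt F\le 2^{-M(R-Q-2\delta)/2}+\frac{5}{\delta\sqrt M}
\label{eq:converse}
\end{equation}
for all $\delta>0$, so the fidelity tends to zero at any rate above $Q$. Appendix~\ref{app:rate} proves achievability and Appendix~\ref{app:converse} proves Eq.~\eqref{eq:converse}.

For $\zm<1$, the capacity can be written as
\begin{equation}
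\begin{gathered}
Q=\int_0^1\!dt\,\log_2\frac{1+c_t}{1+(1-\zo)c_t},\\
c_t=\frac{C}{1-\zm}\,\frac{1-t}{\nin+t}.
\end{gathered}
\label{eq:Qdevice}
\end{equation}
The integrand is positive, so there is no threshold in loss, temperature or cooperativity. The cooperativity enters only through $C/(1-\zm)$, which does not depend on how strongly the resonator is coupled to its port. When this ratio is large, $Q$ approaches the capacity $-\log_2(1-\zo)$ of the optical path alone~\cite{plob2017}, even if $C\ll1$. When it is small and $\nin>0$,
\begin{equation}
Q\simeq\frac{\zo C}{(1-\zm)\ln2}\left[(1+\nin)\ln\Big(1+\frac1{\nin}\Big)-1\right].
\end{equation}

The same proofs cover a red-detuned pump, which is used for direct conversion. Its capacity is Eq.~\eqref{eq:Qdevice} with $1-t$ replaced by $t$ in $c_t$, that is,
\begin{equation}
Q_{\rm red}=-\log_2(1-\eta)-g(\bar n)+g\big((1-\eta)\bar n\big).
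\label{eq:Qred}
\end{equation}
Here $g(\nu)=(\nu+1)\log_2(\nu+1)-\nu\log_2\nu$ and
\begin{equation}
\eta=\frac{\zo C}{1-\zm+C},\qquad
\bar n=\frac{(1-\zm)\nin}{1-\zm+(1-\zo)C}.
\label{eq:etan}
\end{equation}
At $\nin=0$, Eq.~\eqref{eq:Qred} reduces to a known pure-loss capacity~\cite{plob2017,takeoka2017}.

{\em Reflection-assisted swap.---}
The optimal protocol is the following. In every round, Alice prepares a microwave two-mode squeezed vacuum (TMSV) with $N$ photons per mode. She injects one mode and stores both the idler $r$ and the reflection $\mo$. Bob does the same. Each of them distills entanglement with the node by hashing~\cite{devetak2005}, with the node sending the classical messages. The node then joins the two links by Bell measurements. The rate is the RCI~\cite{garcia2009} of one link,
\begin{equation}
I_N=\!\int_0^1\!\!dt\,\log_2\!
\frac{tpN+(1-t)[(q+s)(N+1)+\lambda t]}{tp(N+\frac{s}{\zm})+(1-t)[q(N+1)+\lambda t]},
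\label{eq:IN}
\end{equation}
where $\lambda=(1-C)^2/(4\zm)$. It tends to $Q$ as $N\to\infty$.

To see why nothing does better, note that noise reaches the light only through $z$. Alice can read $z$ from her two modes. The operator $\alpha=(\mo+r^\dagger)/\sqrt{\zm}$ has commuting real and imaginary parts, and
\begin{equation}
\ao-\sqrt s\,\alpha^\dagger=a_0+\sqrt{s/\zm}\,(\mi^\dagger-r).
\label{eq:nullifier}
\end{equation}
The last term vanishes at strong squeezing. Given $\alpha$, the light is therefore in a pure coherent state, however hot the resonator is. Cornelio, de Oliveira and Fanchini~\cite{cornelio2011} showed that hashing is optimal for finite-dimensional states with this structure. Our states are infinite dimensional and acquire the structure only in a limit. We therefore prove a finite-$M$ bound that is uniform in $N$, and extend it to adaptive protocols by teleportation simulation~\cite{bennett1996,plob2017}.

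{\em Homodyne node.---}
Suppose now that the node is that of Ref.~\cite{zhang2022}: a balanced beamsplitter and two homodyne detectors, which measure $Y=a_{{\rm out},A}^\dagger-a_{{\rm out},B}$ in each round. Alice and Bob use the inputs above and hash the remaining microwave state. As $N\to\infty$, they achieve (see Appendix~\ref{app:homodyne})
\begin{equation}
R_{\rm hom}=\int_0^1\!dt\,\log_2\frac{s\,[tp+(1-t)(q+s)]}{e^2\,[pq+t(1-t)\Delta]}
\label{eq:Rhom}
\end{equation}
whenever this is positive, with $\Delta=(p-q)^2+s(p+q)$.

This node does impose a threshold. A positive rate is possible if and only if $s>q$, or
\begin{equation}
(2\zo-1)C>(1-\zm)\nin .
\label{eq:threshold}
\end{equation}
Conditions of this type are known for specific Gaussian inputs~\cite{zhang2022,kyle2022}. We show that no microwave input and no adaptive strategy relaxes Eq.~\eqref{eq:threshold}.

{\em Photon-counting node.---}
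Photon counting removes the threshold. In this protocol Alice prepares a transmon in $(\ket0+\ket1)/\sqrt2$ and lets it displace $r$ and $\mo$ conditionally. Such displacements~\cite{eickbusch2022} are also the building blocks of the circuits in Ref.~\cite{zhang2022}; here two suffice. She then measures $\alpha$ by microwave homodyne detection and displaces the suitably delayed light by $-\sqrt s\,\alpha^*$. Bob does the same. Each transmon is now entangled with two opposite coherent states, and all noise has become dephasing of the transmon.

The node finishes with the parity measurement of Azuma {\em et al.}~\cite{azuma2012}: it interferes the two beams and counts photons. As $N\to\infty$, any success probability $0<P_{\rm success}<1$ can be chosen, and the heralded Bell pair has infidelity (see Appendix~\ref{app:counting})
\begin{equation}
1-F=\tfrac12\left[1-(1-P_{\rm success})^{2(p+q)/s}\right].
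\label{eq:tradeoff}
\end{equation}
A single round thus has no infidelity floor, at any loss or temperature. The only error is a phase flip, so hashing gives the positive rate $P_{\rm success}[1-H(F)]$, where $H$ is the binary entropy.

\begin{table}[t]
\caption{Rates in ebits per round for $\zm=0.992$, $\zo=0.99$ and $\nin=0.2$, the values used for distillation in Ref.~\cite{zhang2022}. Entries are rounded values of the closed forms collected in Appendix~\ref{app:comparison}. Squeezing is unlimited unless $N$ is given. The dash marks a point where Eq.~\eqref{eq:Rhom} is negative.}
\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{lccc}
Cooperativity $C$ & $0.001$ & $0.01$ & $0.1$\\
\hline
\multicolumn{4}{l}{\em Upper bounds on earlier schemes}\\
CV swap~\cite{zhang2022} & 0 & 0.011 & 0.51\\
Any scheme with vacuum inputs & 0.037 & 0.25 & 1.36\\
Assisted down-conversion~\cite{shi2024} & 0 & 0.55 & 2.89\\
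\hline
\multicolumn{4}{l}{\em Rates achieved here}\\
Photon-counting node & 0.006 & 0.057 & 0.32\\
Homodyne node & 0 & -- & 1.63\\
General node, $N=2$ & 0.057 & 0.42 & 1.93\\
Capacity $Q$ & 0.18 & 1.05 & 3.06\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\em Performance comparison.---}
Table~\ref{tab:rates} compares our achievable rates with upper bounds on earlier schemes, so better distillation cannot close the gaps. The CV swap is bounded by its entanglement of formation (EoF). The capacity exceeds this bound by a factor of about $6$ at $C=0.1$ and about $90$ at $C=0.01$. At $C=0.1$, a factor of three is available without changing the node. The gain also persists at high loss. For $C=0.1$ and $\zo=0.1$ the CV swap gives nothing, while $Q\approx0.12$ is close to the limit $0.15$ of the optical path.

The second row bounds every protocol that starts from the microwave-optical state of Ref.~\cite{zhang2022}, including all heralding schemes and any node. Our protocol exceeds this bound in all three columns already at $N=2$, which is about $10$~dB of squeezing.

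The third row concerns the opposite direction, in which the node sends entangled light to the two sides. Each side down-converts it with the scheme of Ref.~\cite{shi2024}, which then also uses microwave squeezing and the reflected field. At best this gives a thermal-loss channel with the parameters of Eq.~\eqref{eq:etan}. We prove that $Q_{\rm red}$ is strictly larger than the two-way capacity of that channel whenever $\bar n>0$ (see Appendix~\ref{app:comparison}). In Table~\ref{tab:rates}, our margin over this scheme is modest at $C=0.1$ and grows as the coupling weakens.

{\em Discussions.---}
We have determined the entanglement capacity of the electro-optic interconnect at any temperature, together with a protocol that reaches it. The proofs also hold at a detuning $\omega$, with $C$ replaced by $C/(1+4\omega^2/\ko^2)$ in Eq.~\eqref{eq:pqs}, where $\ko$ is the optical linewidth. Counting frequencies as parallel channels~\cite{wang2022} gives the rate per unit time
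\begin{equation}
\frac{\ko}{2\ln2}\int_0^1\!dt\left[\sqrt{1+c_t}-\sqrt{1+(1-\zo)c_t}\right].
\label{eq:broadband}
\end{equation}
The usable band is thus set by the optical cavity and can be much wider than the microwave resonance.

Our model treats local microwave processing as ideal. With loss in the microwave lines, $Q$ remains an upper bound. The converse does not cover schemes that inject signal light into both transducers, which use a different resource. The exact capacity at finite squeezing and the best rate of a linear-optics node remain open.

\appendix

\section{Input-output relations}
\label{app:io}

We treat both pumps together. Let $m$ and $a$ be the microwave and optical cavity modes. Put $(c,\sigma)=(a^\dagger,+1)$ for the blue pump and $(c,\sigma)=(a,-1)$ for the red pump, and abbreviate $k=\zm$. The Langevin equations are~\cite{tsang2011}
\begin{align}
\dot m&=-\frac{\km}{2}m+\sigma g_{\rm eo}c+\sqrt{\km}\big(\sqrt k\,\mi+\sqrt{1-k}\,m_{\rm th}\big),\nonumber\\
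\dot c&=-\frac{\ko}{2}c+g_{\rm eo}m+\sqrt{\ko}\,f .
\label{eq:langevin}
\end{align}
Here $C=4g_{\rm eo}^2/(\km\ko)$, the mode $m_{\rm th}$ is thermal with occupation $\nin$, and $f=\sqrt{\zo}\,c_{\rm in}+\sqrt{1-\zo}\,c_{\rm in}'$ combines the two optical vacuum inputs. The outputs are $\mo=\sqrt{k\km}\,m-\mi$ and $c_{\rm out}=\sqrt{\zo\ko}\,c-c_{\rm in}$.

At detuning $\omega$, let $\tan\theta=2\omega/\ko$, $C_\omega=C\cos^2\theta$ and $z=\sqrt{\km}\,m$. The second equation gives $\sqrt{\ko}\,c=e^{i\theta}\cos\theta\,(\sqrt Cz+2f)$. Define
\begin{align}
b_0&=2\cos\theta\sqrt{\zo}\,f-e^{-i\theta}c_{\rm in},\nonumber\\
b_0'&=2\cos\theta\sqrt{1-\zo}\,f-e^{-i\theta}c_{\rm in}' .
\end{align}
This map multiplies $f$ by $e^{i\theta}$ and the orthogonal combination by $-e^{-i\theta}$. Hence $b_0$ and $b_0'$ belong to independent vacuum modes, and $e^{i\theta}f=\sqrt{\zo}\,b_0+\sqrt{1-\zo}\,b_0'$. With $b=e^{-i\theta}c_{\rm out}$ and $s=\zo C_\omega$, substitution in the first equation yields
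\begin{equation}
\begin{gathered}
\mo=\sqrt k\,z-\mi,\qquad b=\sqrt s\,z+b_0,\\
z=\chi\big(\sqrt k\,\mi+\xi+\sigma\sqrt s\,b_0\big),
\end{gathered}
\label{eq:normal}
\end{equation}
where $2/\chi=1-2i\omega/\km-\sigma Ce^{i\theta}\cos\theta$ and
\begin{equation}
\xi=\sqrt{1-k}\,m_{\rm th}+\sigma\sqrt{(1-\zo)C_\omega}\,b_0' .
\end{equation}
The operators $b,b_0,b_0'$ are creation operators for the blue pump and annihilation operators for the red pump.

Write $m_{\rm th}=\sqrt{\nin+1}\,\ell_1+\sqrt{\nin}\,h_1^\dagger$ with vacuum modes $\ell_1,h_1$. Collecting annihilation and creation operators gives $\xi=\sqrt p\,\ell+\sqrt q\,h^\dagger$. For the blue pump, $p$ and $q$ are given by Eq.~\eqref{eq:pqs} with $C\to C_\omega$. For the red pump, the term $(1-\zo)C_\omega$ moves from $q$ to $p$. In both cases
\begin{equation}
{\rm Re}(2/\chi)=1-\sigma C_\omega=k+p-q-\sigma s .
\label{eq:rechi}
\end{equation}

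A fiber of transmissivity $\eta_{\rm f}$ maps $b$ to $\sqrt{\eta_{\rm f}s}\,z+b_1$, where $b_0=\sqrt{\eta_{\rm f}}\,b_1+\sqrt{1-\eta_{\rm f}}\,b_2$ and $b_1,b_2$ are independent vacua. Moving $b_2$ into $\xi$ restores Eq.~\eqref{eq:normal} with $\zo\to\eta_{\rm f}\zo$.

For the blue pump on resonance with vacuum input,
\begin{equation}
\begin{gathered}
\ev{\mo^\dagger\mo}=k\chi^2(q+s),\quad
\ev{\ao^\dagger\ao}=s\chi^2(k+p),\\
\ev{\mo\ao}=\sqrt{ks}\,\chi\,[\chi(k+p)-1].
\end{gathered}
\label{eq:vacuum}
\end{equation}
These equal $(u-1)/2$, $(w-1)/2$ and $v/2$ in the notation of Ref.~\cite{zhang2022}, so the device model is the same.

\section{Entropies and the achievable rate}
\label{app:rate}

\subsection{An integral for Gaussian entropies}

For a list $\mathbf x=(x_1,\dots,x_n)$ of operators that are linear in the modes, define
\begin{equation}
K_t(\mathbf x)_{ij}=t\,\ev{x_ix_j^\dagger}+(1-t)\,\ev{x_j^\dagger x_i},\quad 0<t<1 .
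\end{equation}
It transforms as a covariance matrix, $K_t(L\mathbf x)=LK_t(\mathbf x)L^\dagger$. In vacuum, an annihilation operator has $K_t=t$ and a creation operator has $K_t=1-t$.

Suppose that the $x_i$ are annihilation or creation operators of $n$ distinct modes, in a zero-mean Gaussian state with $\ev{x_ix_j}=0$. The entropy of these modes is then
\begin{equation}
S=n\log_2e+\int_0^1\!dt\,\log_2\det K_t(\mathbf x).
\label{eq:entropy}
\end{equation}
To prove this, write $K_t=K_{1/2}+(t-\frac12)\Sigma$, where $\Sigma_{ij}=[x_i,x_j^\dagger]=\pm\delta_{ij}$. Since $K_{1/2}>0$, the two Hermitian forms can be diagonalized together. There is thus an $L$ with $L\Sigma L^\dagger=\Sigma$ and $LK_{1/2}L^\dagger={\rm diag}(\nu_j+\frac12)$. This is the Williamson decomposition: $L\mathbf x$ describes independent thermal modes with occupations $\nu_j$. As $|\det L|=1$, the determinant of $K_t$ is a product of factors $\nu_j+t$ or $\nu_j+1-t$. Equation~\eqref{eq:entropy} follows from
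\begin{equation}
g(\nu)=\log_2e+\int_0^1\!dt\,\log_2(\nu+t).
\label{eq:gint}
\end{equation}

\subsection{Reverse coherent information}

Let $\rho_N$ be the state of Alice's modes $A=(r,\mo)$ and the optical mode $O$, for a TMSV input with $\ev{\mi r}=\sqrt{N(N+1)}$. Put
\begin{equation}
u_t=K_t(\xi)=tp+(1-t)q,\qquad d_t=u_t+\tau s,
\end{equation}
where $\tau=K_t(b_0)$ is $1-t$ for the blue pump and $t$ for the red pump.

We have $K_t(r^\dagger)=N+1-t$. Taking the Schur complement with respect to $r^\dagger$ leaves $\xi$ and $b_0$ unchanged, and replaces $K_t(\mi)=N+t$ by $\mu=t(1-t)/(N+1-t)$. Since $\mo=(k\chi-1)\mi+\sqrt k\chi(\xi+\sigma\sqrt s\,b_0)$, the determinant $D_t=\det K_t(r^\dagger,\mo)$ is
\begin{equation}
D_t=|k\chi-1|^2\,t(1-t)+k|\chi|^2(N+1-t)\,d_t .
\label{eq:D}
\end{equation}

For the three modes $AO$, change variables with unit determinant from $(b,\mo)$ to
\begin{align}
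y_1&=b-\sqrt{s/k}\,\mo=b_0+\sqrt{s/k}\,\mi,\nonumber\\
y_2&=\mo-\sigma\sqrt{ks}\,\chi y_1=\gamma\,\mi+\sqrt k\chi\,\xi,
\end{align}
where $\gamma=(k-\sigma s)\chi-1$. The Schur complement for $(y_1,y_2)$ has determinant
\begin{equation}
\Big(\tau+\frac sk\mu\Big)\big(|\gamma|^2\mu+k|\chi|^2u_t\big)-\frac sk|\gamma|^2\mu^2 .
\end{equation}
Multiply by $N+1-t$ and use $t(1-t)=\tau(1-\tau)$. This gives $\det K_t(r^\dagger,\mo,b)=\tau G_t$, with
\begin{equation}
G_t=|\gamma|^2t(1-t)+|\chi|^2\big[k(N+1-t)+s(1-\tau)\big]u_t .
\label{eq:G}
\end{equation}
Because $\int_0^1dt\log_2\tau=-\log_2e$, Eq.~\eqref{eq:entropy} yields
\begin{equation}
I_N=S(A)-S(AO)=\int_0^1\!dt\,\log_2\frac{D_t}{G_t}.
\end{equation}

By Eq.~\eqref{eq:rechi}, $|x\chi-1|^2=1-x|\chi|^2(k+p-q-\sigma s-x)$ for real $x$. For the blue pump, taking $x=k$ and $x=k-s$ gives
\begin{align}
D_t&=t(1-t)+k|\chi|^2[tpN+(1-t)(q+s)(N+1)],\nonumber\\
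G_t&=t(1-t)+k|\chi|^2[tp(N+\tfrac sk)+(1-t)q(N+1)].
\label{eq:DG}
\end{align}
On resonance $k|\chi|^2=1/\lambda$, which proves Eq.~\eqref{eq:IN}.

For either pump, divide Eqs.~\eqref{eq:D} and~\eqref{eq:G} by $k|\chi|^2N$. The quotients tend to $d_t$ and $u_t$. For $N\ge1$ they lie between $u_t$ and a constant, and $\log u_t$ is integrable. Dominated convergence gives
\begin{equation}
\lim_{N\to\infty}I_N=\int_0^1\!dt\,\log_2\frac{d_t}{u_t}.
\label{eq:limit}
\end{equation}
For the blue pump this is Eq.~\eqref{eq:Q}, since $\int_0^1dt\log_2[tx+(1-t)y]=\Phi(x,y)-\log_2e$. For the red pump, $u_t=(p-q)(\bar n+t)$ and $d_t=(p-q+s)[(1-\eta)\bar n+t]$, so Eq.~\eqref{eq:gint} gives Eq.~\eqref{eq:Qred}.

The limit does not depend on $\chi$, so a detuning enters only through $C_\omega$. Equation~\eqref{eq:broadband} then follows from Eq.~\eqref{eq:Qdevice} and $\int_{-\infty}^{\infty}dx\,\ln[(x^2+x_1^2)/(x^2+x_2^2)]=2\pi(x_1-x_2)$ for $x_1,x_2>0$.

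\subsection{Distillation and swap}

For a finite-dimensional state, the hashing inequality~\cite{devetak2005} states that every rate below $S(A)-S(AO)$ can be distilled with classical messages from $O$ to $A$. To apply it, each party tests whether each of its modes holds at most $n_{\rm c}$ photons, and resets the mode to vacuum if not. This does not raise the mean photon number, and the resulting state tends to $\rho_N$ in trace norm as $n_{\rm c}\to\infty$. Entropy is continuous on sets of bounded mean photon number~\cite{winter2016}, so every rate below $I_N$ is achievable on each link.

The node uses its pairs with Bob to teleport its halves of the pairs with Alice. The errors of the two links add in trace distance. Every rate below the limit~\eqref{eq:limit} is therefore achievable between Alice and Bob. For unequal links, the smaller limit applies.

\section{Strong converse}
\label{app:converse}

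Here $Q$ denotes the limit~\eqref{eq:limit} for Alice's transducer, with either pump. Following the cut argument of Ref.~\cite{pirandola2019}, merge Bob and the node into one party. Any protocol then consists of $M$ uses of Alice's transducer, the channel $\mathcal N:\mi\to(\mo,O)$, interleaved with bipartite LOCC. Exchanging Alice and Bob gives the bound for the other transducer.

\subsection{Removing adaptivity}

By Eq.~\eqref{eq:normal}, displacing the input of $\mathcal N$ is equivalent to displacing $\mo$ and $O$ by known amounts. Given one copy of $\rho_N$, Alice can make a CV Bell measurement~\cite{braunstein1998} on her intended input and the idler, and the two parties can apply the teleportation correction to $\mo$ and $O$. This LOCC procedure implements $\mathcal N\circ\mathcal T_N$. The channel $\mathcal T_N$ is a random Gaussian displacement with mean square
\begin{equation}
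\epsilon_N=\ev{\varepsilon^\dagger\varepsilon}=(\sqrt{N+1}-\sqrt N)^2,\quad \varepsilon=\mi-r^\dagger .
\end{equation}

Displacements are strongly continuous, so $(\mathcal T_N\otimes{\rm id})(\varrho)\to\varrho$ in trace norm for every fixed state $\varrho$~\cite{wilde2018}. Fix a protocol, and let $\varrho_j$ be its state just before the $j$th use. Replace the uses by their simulations one at a time, starting from the last. The final state changes by at most
\begin{equation}
\sum_{j=1}^M\|(\mathcal T_N\otimes{\rm id})(\varrho_j)-\varrho_j\|_1 ,
\end{equation}
which tends to zero. Hence there are LOCC maps $\Lambda_N$ whose outputs $\Lambda_N(\rho_N^{\otimes M})$ have fidelities $F_N\to F$.

\subsection{A separable projector}

The operator $\alpha=(\mo+r^\dagger)/\sqrt k=z-\varepsilon/\sqrt k$ acts on $A$ and is normal. Let $\mathsf E$ be its spectral measure. Equation~\eqref{eq:normal} gives
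\begin{equation}
b-\sqrt s\,\alpha=b_0+\sqrt{s/k}\,\varepsilon .
\label{eq:aprime}
\end{equation}
Let $a'$ be this operator for the red pump, and its adjoint for the blue pump. It is the optical annihilation operator after a displacement controlled by $\alpha$. Its vacuum projector is therefore
\begin{equation}
\Pi_1=\int\mathsf E(d^2\alpha)\otimes\proj{\phi_\alpha},
\end{equation}
where $\ket{\phi_\alpha}$ is the coherent state of amplitude $\sqrt s\,\alpha$ (red) or $\sqrt s\,\alpha^*$ (blue). The vacuum mode in Eq.~\eqref{eq:aprime} is independent of $\varepsilon$, so $\ev{a'^\dagger a'}=s\epsilon_N/k$. Put $\Pi=\Pi_1^{\otimes M}$. From $1-\Pi_1\le a'^\dagger a'$ and the union bound,
\begin{equation}
\Tr[(1-\Pi)\rho_N^{\otimes M}]\le Ms\epsilon_N/k .
\label{eq:support}
\end{equation}

For any finite-rank projector $P$ on $A^M$, the operator $P\Pi P$ is an integral of positive operators on $A^M$ tensored with normalized coherent states. It is thus separable, and
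\begin{equation}
\Tr(P\Pi P)={\rm rank}\,P .
\label{eq:rank}
\end{equation}

\subsection{A bound that is uniform in the squeezing}

The states $\rho_N$ and $\Tr_O\rho_N$ each have the spectrum of at most three independent thermal modes. For a thermal mode with occupation $\nu=1/(e^x-1)$, the natural logarithm of the eigenvalue has variance
\begin{equation}
x^2\nu(\nu+1)=\frac{(x/2)^2}{\sinh^2(x/2)}\le1 .
\end{equation}
In bits, the variance per copy is thus at most $3(\log_2e)^2<25/4$, for every $N$.

Let $P$ project onto the eigenvalues of $(\Tr_O\rho_N)^{\otimes M}$ that are at least $2^{-M[S(A)+\delta]}$. Let $P'$ project onto the eigenvalues of $\rho_N^{\otimes M}$ that are at most $2^{-M[S(AO)-\delta]}$. By Chebyshev's inequality, each projector fails with probability at most $25/(4M\delta^2)$. Let $\ket\psi$ purify $\rho_N^{\otimes M}$, and set $\ket{\psi'}=P\Pi P'\ket\psi$. The identity
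\begin{equation}
1-P\Pi P'=(1-P)+P(1-\Pi)+P\Pi(1-P')
\end{equation}
and Eq.~\eqref{eq:support} give
\begin{equation}
\|\psi-\psi'\|\le\frac{5}{\delta\sqrt M}+\sqrt{Ms\epsilon_N/k}.
\label{eq:close}
\end{equation}
The reduced operator of $\psi'$ on $A^MO^M$ satisfies
\begin{equation}
P\Pi P'\rho_N^{\otimes M}P'\Pi P\le2^{-M[S(AO)-\delta]}\,P\Pi P .
\label{eq:dominate}
\end{equation}
Since ${\rm rank}\,P\le2^{M[S(A)+\delta]}$, Eq.~\eqref{eq:rank} shows that the right side is separable with trace at most $2^{M(I_N+2\delta)}$.

Let $\Psi$ project onto the target state, and put $T=\Lambda_N^\dagger(\Psi)$. Then $0\le T\le1$ and $\sqrt{F_N}=\|\sqrt T\psi\|$. LOCC preserves separability, and a separable state has fidelity at most $2^{-MR}$ with the target. Equation~\eqref{eq:dominate} therefore gives $\|\sqrt T\psi'\|^2\le2^{-M(R-I_N-2\delta)}$. With Eq.~\eqref{eq:close},
\begin{equation}
\sqrt{F_N}\le2^{-M(R-I_N-2\delta)/2}+\frac{5}{\delta\sqrt M}+\sqrt{\frac{Ms\epsilon_N}{k}} .
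\end{equation}
Letting $N\to\infty$ at fixed $M$ proves Eq.~\eqref{eq:converse}.

\section{Homodyne entanglement swap}
\label{app:homodyne}

We use the blue pump. List Alice's modes as $A=(r_A^\dagger,m_{{\rm out},A})$ and Bob's as $B=(r_B,m_{{\rm out},B}^\dagger)$. Taking adjoints on Bob's side replaces $t$ by $1-t$ in his determinants. The measured operator $Y=b_A-b_B^\dagger$ commutes with its adjoint and with the microwave modes, so its row of $K_t$ does not depend on $t$. The conditional state is Gaussian, and its $K_t$ is the Schur complement with respect to $Y$. Its mean is removed by local displacements.

By Appendix~\ref{app:rate}, the Schur complement for $b_A$ with respect to $A$ is $(1-t)G_t/D_t$. Also $K_t(b_B^\dagger)=n_{\rm o}+t$, where $n_{\rm o}=s|\chi|^2[k(N+1)+p]$ is the optical photon number. The two sides are independent, so
\begin{align}
\det K_t(A,Y)&=(1-t)G_t+(n_{\rm o}+t)D_t,\nonumber\\
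\det K_t(A,B,Y)&=(1-t)G_tD_{1-t}+tG_{1-t}D_t .
\end{align}
The factor $K_t(Y)$ cancels in the hashing rate of the conditional state,
\begin{equation}
S(A)-S(AB)=\int_0^1\!dt\,\log_2\frac{\det K_t(A,Y)}{e^2\det K_t(A,B,Y)} .
\end{equation}
After division by $(k|\chi|^2N)^2$, the two determinants tend to $sd_t$ and
\begin{equation}
(1-t)u_td_{1-t}+tu_{1-t}d_t=pq+t(1-t)\Delta .
\end{equation}
For $N\ge1$, each lies between its limit and a constant. Dominated convergence proves Eq.~\eqref{eq:Rhom}.

We turn to the threshold. Put $\eta'=s/(s+q)$ and define the independent vacuum modes
\begin{equation}
\tilde a_0=\sqrt{\eta'}a_0+\sqrt{1-\eta'}h,\quad
v=\sqrt{1-\eta'}a_0-\sqrt{\eta'}h .
\end{equation}
In Eq.~\eqref{eq:io}, $z$ does not contain $v$, and
\begin{equation}
\ao=\sqrt{\eta'}\big(\tilde a_0+\sqrt{s+q}\,z^\dagger\big)+\sqrt{1-\eta'}\,v .
\end{equation}
For every input, the transducer thus acts as a device with weights $(p,0,s+q)$ in place of $(p,q,s)$, followed by pure optical loss of transmissivity $\eta'$. If $s\le q$, we can split off a final loss of exactly one half. Call its inputs $a_A,a_B$ and its vacuum modes $v_A,v_B$. Then
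\begin{equation}
\sqrt2\,Y=(a_A^\dagger-v_B)-(a_B-v_A^\dagger).
\end{equation}
Each bracket is a heterodyne measurement of one side's light. Alice and Bob could therefore reproduce the whole round by LOCC, and their state remains separable under any adaptive protocol.

If $s>q$, vacuum inputs already leave a state with a negative partial transpose, by Eq.~\eqref{eq:xswap} below. Every such Gaussian state is distillable~\cite{giedke2001}. This proves Eq.~\eqref{eq:threshold}.

\section{Photon-counting entanglement swap}
\label{app:counting}

We again use the blue pump. Define the operator on Alice's modes
\begin{align}
\Xi&=\frac{\mo-(k\chi-1)r^\dagger}{\sqrt k\,\chi}\nonumber\\
&=\sqrt p\,\ell+\sqrt q\,h^\dagger+\sqrt s\,a_0^\dagger+\frac{k\chi-1}{\sqrt k\,\chi}\,\varepsilon .
\label{eq:Xi}
\end{align}
Alice applies $W=\exp[\beta Z(\Xi^\dagger-\Xi)]$, where $\beta>0$ and $Z$ is the Pauli operator of her transmon. By the first line, $W$ is a product of conditional displacements of $\mo$ and $r$. Measuring $\alpha$ and displacing the light by $-\sqrt s\,\alpha^*$ then sends out the mode $a'=a_0+\sqrt{s/k}\,\varepsilon^\dagger$ of Eq.~\eqref{eq:nullifier}.

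The operator $\varepsilon$ is normal and independent of $\ell,h,a_0$, so it acts as a classical Gaussian variable with mean square $\epsilon_N$. It causes a random $Z$ rotation and a random optical displacement. Their effect vanishes in trace norm as $N\to\infty$ at fixed $\beta$. By the second line of Eq.~\eqref{eq:Xi}, the rest of $W$ prepares
\begin{equation}
\frac1{\sqrt2}\sum_{j=\pm1}\ket j\,\ket{-j\sqrt s\beta}_{a_0}\ket{j\sqrt p\beta}_\ell\,\ket{-j\sqrt q\beta}_h ,
\end{equation}
where $j$ is the eigenvalue of $Z$. Tracing out $\ell$ and $h$ multiplies the coherence between $j=\pm1$ by $e^{-2(p+q)\beta^2}$. This is a dephasing channel on the transmon, and it commutes with everything done at the node.

Let $j'$ be Bob's label. Behind the balanced beamsplitter, the two amplitudes are $-(j\pm j')\beta\sqrt{s/2}$. One port is dark and the other has mean photon number $2s\beta^2$, so
\begin{equation}
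P_{\rm success}=1-e^{-2s\beta^2}.
\end{equation}
A count of $n\ge1$ photons heralds the Bell state $\sum_jj^n\ket{j,\pm j}/\sqrt2$, with the sign fixed by the port. The dephasing on the two sides reduces its fidelity to $F=[1+e^{-4(p+q)\beta^2}]/2$. Eliminating $\beta$ gives Eq.~\eqref{eq:tradeoff}. We have assumed number-resolving detectors without dark counts. A common detector efficiency can be included in $\zo$.

\section{Details of the comparison}
\label{app:comparison}

\subsection{Upper bounds on earlier schemes}

The CV swap of Ref.~\cite{zhang2022} leaves a symmetric two-mode Gaussian state. In vacuum units, the smaller symplectic eigenvalue of its partial transpose is $u-v^2/w$. By Eq.~\eqref{eq:vacuum}, this equals
\begin{equation}
x=1-\frac{2k\chi^2(s-q)}{1+2s\chi^2(k+p)} .
\label{eq:xswap}
\end{equation}
The EoF is $g\big((1-x)^2/(4x)\big)$ for $x<1$ and zero otherwise~\cite{giedke2003}. This gives the first row of Table~\ref{tab:rates}.

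With vacuum inputs and any node, the rate cannot exceed the entanglement between Alice and the other two parties. That is at most the entropy $g\big(s\chi^2(k+p)\big)$ of her optical output, which gives the second row.

For optical-to-microwave conversion, the scheme of Ref.~\cite{shi2024} uses the red pump and places the microwave port between a two-mode squeezer and an antisqueezer. At infinite gain, the contribution of the microwave probe to the output cancels. Up to phases, what remains is $(\sqrt s\,a_{\rm in}+\sqrt p\,\ell+\sqrt q\,h^\dagger)/\sqrt{s+p-q}$, with the red-pump weights. Finite gain only adds pure loss. This is a thermal-loss channel with the parameters of Eq.~\eqref{eq:etan}, and $\eta$ is the limiting efficiency found in Ref.~\cite{shi2024}.

Put $y=(1-\eta)\bar n$. If $y\ge\eta$, this channel breaks entanglement, whereas $Q_{\rm red}>0$. If $0<y<\eta$, its two-way capacity is at most~\cite{plob2017}
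\begin{equation}
U=-\log_2(1-\eta)-g(\bar n)-\bar n\log_2\eta ,
\end{equation}
which gives the third row. By Eq.~\eqref{eq:Qred},
\begin{align}
(Q_{\rm red}-U)\ln2&=(1+y)\ln(1+y)+y\ln\frac1y-\frac{y}{1-\eta}\ln\frac1\eta\nonumber\\
&>y\left[1-\frac{\eta}{1-\eta}\ln\frac1\eta\right]\ge0 .
\end{align}
We used $(1+y)\ln(1+y)>y$, $y<\eta$ and $\ln(1/\eta)\le(1-\eta)/\eta$. The advantage is therefore strict for every $\bar n>0$.

\subsection{Evaluation of the achievable rates}

The integrals in Eqs.~\eqref{eq:IN} and~\eqref{eq:Rhom} are elementary. For $X_1,X_2\ge0$, choose $\nu_1,\nu_2\ge0$ with $\nu_1(\nu_2+1)=X_1$ and $\nu_2(\nu_1+1)=X_2$. Then
\begin{equation}
t(1-t)+tX_1+(1-t)X_2=(\nu_1+1-t)(\nu_2+t).
\end{equation}
By Eq.~\eqref{eq:gint}, the binary logarithm of this polynomial integrates to $g(\nu_1)+g(\nu_2)-2\log_2e$.

For example, $C=0.1$ in Table~\ref{tab:rates} has $(p,q,s)=(0.0096,0.0026,0.099)$. At $N=2$, Eq.~\eqref{eq:DG} gives $(\nu_1,\nu_2)\approx(0.0386,1.438)$ for $D_t$ and $(0.0954,0.0349)$ for $G_t$, so $I_2\approx1.93$. The photon-counting row uses $P_{\rm success}=0.02$, $0.17$ and $0.6$, in the order of the columns.

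\end{document}
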